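\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gml}{\mathbb{G}_{m,\log}}
\newcommand{\Gmt}{\mathbb{G}_{m,\trop}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

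\title{Birational Classification of Orbifold Compactifications of Semiabelian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the equivariant toroidal orbifold compactifications of an arbitrary semiabelian scheme over an excellent log regular base, in every characteristic, up to isomorphism and up to birational equivalence. Feusi and Molcho obtained such a classification for tori and Jacobians in characteristic zero. We prove their conjecture that log abelian varieties have the N\'eron mapping property, and we attach a log semiabelian variety to each degeneration. Its tropicalization need not split. In characteristic zero we also classify the equivariant compactifications which are not toroidal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stabilizers of an orbifold contain birational information which is lost on its coarse space. Kresch and Tschinkel \cite{KT} keep this information by calling two stacks birationally equivalent only if a third stack maps to both by proper, birational and \emph{representable} morphisms. For toric orbifolds the resulting classes were determined by Schmitt \cite{Sch}, who identified them with sublattice colorings. Feusi and Molcho interpreted these colorings as tropicalizations of minimal objects in logarithmic geometry. In this way they classified, in characteristic zero, the toroidal orbifold compactifications of torus bundles and of Jacobians of log curves \cite[Theorem 1.4]{FM}.

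For a general semiabelian scheme their method meets three obstacles. It needs the N\'eron mapping property for log abelian varieties, which is \cite[Conjecture 1]{FM}. It assumes that the degeneration comes from a principally polarized log abelian variety. Finally, it treats only tropical semiabelian varieties which are products, and these do not suffice (Example \ref{ex:nonsplit}). In this paper we remove all three obstacles, as well as the restriction on the characteristic.

\subsection{Our results}
Let $S$ be a connected, Noetherian, excellent, log regular log scheme, for instance a connected log smooth variety over any field. For a log scheme or stack $Z$, write $Z^\circ$ for the open locus where the log structure is trivial, and put $U=S^\circ$. Let $G$ be a semiabelian scheme over $S$.

\begin{definition}
A \emph{log model} of $G$ is an algebraic stack $X$ with a log structure, together with an identification $X^\circ=G_U$, such that
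\begin{itemize}
\item $X\to S$ is proper and log smooth, with finite diagonal;
\item translation on $G_U$ extends to an action of $G$ on $X$.
\end{itemize}
It is a \emph{log compactification} if $G_U\subseteq X$ extends to an open immersion $G\to X$. A morphism of log models is an $S$-morphism which is the identity on $G_U$. Two log models are \emph{birationally equivalent} if a third maps representably to both.
\end{definition}

Morphisms of log models are automatically proper, birational and equivariant. In characteristic zero log models are Deligne--Mumford stacks, and the compactified Jacobians and complete toric orbifold bundles of \cite{FM} are examples.

The answer is expressed through a tropicalization $G^{\trop}$. Over a geometric point $s$ of $S$ it is a convex cone $\Omega_s$ with an integral structure, modulo the action of a lattice $Y_s$. A \emph{stacky fan} $\Delta$ is a compatible family of periodic decompositions of the $\Omega_s$ into cones $\tau$ with finite index sublattices $N_\tau$. It is \emph{pointed} if the zero section is one of its cones. Its \emph{coloring} is the family of sets $\Lambda(\Delta)_s=\bigcup_\tau \tau\cap N_\tau$. See Definition \ref{def:fan}.

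\begin{theorem}\label{thm:main}
If the toric rank of $G$ is not constant on $U$, then $G$ has no log model. If it is constant on $U$, there is a canonical exact sequence $0\to G\to G^{\log}\to G^{\trop}\to 0$ of sheaves on log schemes over $S$, and the following statements hold.
\begin{enumerate}
\item Log models of $G$ are subsheaves of $G^{\log}$, and tropicalization is an equivalence between log models and stacky fans in $G^{\trop}$. Log compactifications correspond to pointed fans. All stabilizers are diagonalizable.
\item Two log models are birationally equivalent if and only if their colorings are equal. The equivalence relation is unchanged if the third stack is not required to be equivariant or log smooth.
\item The class with coloring $\Lambda$ has a minimal object $G^{\log}_\Lambda\subseteq G^{\log}$, of which all its members are log modifications. There are thus bijections
\[
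\{\text{birational classes}\}\longleftrightarrow\{\text{minimal objects}\}\longleftrightarrow\{\text{colorings}\}.
\]
Classes of log compactifications correspond to colorings of pointed fans.
\item There is a log compactification which is an algebraic space. The log models which are algebraic spaces form one class, with minimal object $G^{\log}$.
\end{enumerate}
\end{theorem}

Two results on the log abelian varieties of Kajiwara, Kato and Nakayama enter the proof.

\begin{theorem}\label{thm:neron}
Let $A$ be a log abelian variety over a log regular log scheme $Z$. Then $A(Z)\to A(Z^\circ)$ is bijective.
\end{theorem}

If $Z\to S$ is log smooth, then $Z$ and $Z_U$ are log regular with the same trivial locus. Hence $A(Z)=A(Z_U)$, which is \cite[Conjecture 1]{FM}. For Jacobians this is due to Holmes, Molcho, Orecchia and Poiret \cite{HMOP}.

\begin{theorem}\label{thm:exist}
Taking the semiabelian part is an equivalence from log abelian varieties over $S$ to semiabelian schemes over $S$ which are abelian over $U$.
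\end{theorem}

For excellent bases this answers a question of Inoue \cite[Question 1.1]{Ino}. The cases recorded there as known are those of a complete discrete valuation ring \cite[Corollary 4.5]{KKN6}, of families pulled back from a toroidal compactification of the moduli space \cite{KKN7}, and of polarized families over smooth complex varieties.

In characteristic zero no logarithmic hypothesis is needed, on either the base or the compactification. The terms in the next statement are defined in Section \ref{sec:general}.

\begin{theorem}\label{thm:general}
Let $G$ be any semiabelian scheme over a variety $S$ in characteristic zero. The birational classes of normal equivariant orbifold models of $G$ are in bijection with
\[
\varinjlim_{S'}\ \{\text{colorings of } (G_{S'})^{\trop}\},
\]
where $S'$ runs over the log resolutions of $S$.
\end{theorem}

\subsection{Organization of the paper}
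Section \ref{sec:neron} proves Theorem \ref{thm:neron}. Section \ref{sec:Glog} proves Theorem \ref{thm:exist} and constructs $G^{\log}$. Sections \ref{sec:corresp} and \ref{sec:fans} match log models with stacky fans and show that such fans exist. Sections \ref{sec:bir} and \ref{sec:general} contain the birational classification. The passage through stacky fans and minimal objects is the strategy of \cite{FM}, but our proofs do not rely on the results of that paper.

\subsection{Conventions}
\begin{itemize}
\item Log structures $\M_Z$ and fiber products are fs, and sheaves are taken in the strict \'etale topology. A \emph{log stack} is an algebraic stack with a log structure. Group schemes carry the log structure pulled back from the base.
\item We write $\Gml=\M^{\gp}$ and $\Gmt=\Mb^{\gp}$. For a torus $T$ with character sheaf $L_T$, put $T_{\log}=\SHom(L_T,\Gml)$ and $T_{\trop}=T_{\log}/T$.
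\item A cone $\tau$ is strictly convex and rational polyhedral unless we say only that it is convex. It has a lattice $N_\tau$, dual lattice $M_\tau$, torus $\TT_\tau=N_\tau\otimes\Gm$ and Artin cone $\cA_\tau$. Interior means relative interior. The cone dual to $\Mb_{Z,z}$ is $(\sigma_z,N_z)$. We enlarge the fields of geometric points freely.
\item We use two standard facts about a log regular $Z$, with $j:Z^\circ\to Z$ the inclusion.
\begin{enumerate}
\item[(R1)] $Z$ is normal, $Z^\circ$ is dense, $\M_Z=\cO_Z\cap j_*\cO^\times$ and $\M_Z^{\gp}=j_*\cO^\times$. Anything log smooth over $Z$ is log regular \cite{Ka,Ni}. In particular, a morphism of schemes from $Z$ to a log scheme $W$ which takes $Z^\circ$ into $W^\circ$ is a log morphism in a unique way.
\item[(R2)] If $Z$ is strictly local, its class group is generated by boundary divisors \cite{Ish}. Hence $\Pic(Z^\circ)=0$.
\end{enumerate}
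\end{itemize}

\section{The N\'eron mapping property}\label{sec:neron}

We use four properties of a log abelian variety $A$. The first three come from the definition \cite[4.1, 4.4]{KKN2}. For the last, see \cite[Theorems 8.1 and 17.1]{KKN4} and \cite[Theorem 1.11]{KKN5}.
\begin{enumerate}
\item[(A1)] The diagonal of $A$ is representable by finite morphisms.
\item[(A2)] There is an exact sequence $0\to H\to A\to A^{\trop}\to0$, with $H$ a semiabelian scheme and $A^{\trop}=\SHom(L_0,\Gmt)^{(Y)}/Y$. Here $L_0,Y$ are constructible sheaves of lattices with a pairing $\langle\ ,\ \rangle$ to $\Mb^{\gp}$. The superscript selects the \emph{bounded} homomorphisms $\phi$, those for which each $\phi(x)$ lies locally between two elements of $\langle x,Y\rangle$.
\item[(A3)] Let $s$ be a geometric point, and write $H_s$ as an extension of an abelian variety $E$ by the torus $T_0=\Hom(L_{0,s},\Gm)$. Let $H_{\log}$ be the pushout of $H_s$ along $T_0\to T_{0,\log}$. Over $s$ we have $A=H_{\log}^{(Y)}/Y_s$ for a polarizable log $1$-motive $Y_s\to H_{\log}$.
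\item[(A4)] \'Etale locally on the base, there is a proper algebraic space $P$ with a log structure and a map $P\to A$ which is an isomorphism over the trivial locus of the base.
\end{enumerate}

A polarization at $s$ gives an injection $\lambda:Y_s\to L_{0,s}$ with finite cokernel. The form $\langle\lambda y,y'\rangle$ is symmetric, and $q(y)=\langle\lambda y,y\rangle$ lies in $\Mb_s\setminus\{0\}$ for $y\ne0$. Its value $q_v$ at $v\in\sigma_s$ is positive semidefinite, and is definite if $v$ is interior. Put
\[
\Omega_{0,s}=\{(v,\phi)\in\sigma_s\times\Hom(L_{0,s},\RR): \phi(x)=0\text{ for all $x\in L_{0,s}$ with }\langle x,Y_s\rangle(v)=0\}.
\]

\begin{lemma}\label{lem:bounded}
The set $\Omega_{0,s}$ is a convex cone containing no line. Let $z$ be a geometric point of a log scheme, lying over $s$. Then $\phi:L_{0,s}\to\Mb_z^{\gp}$ is bounded if and only if the induced linear map takes the rays of $\sigma_z$ into $\Omega_{0,s}$.
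\end{lemma}

\begin{proof}
We have $\langle\lambda y,Y_s\rangle(v)=0$ exactly when $q_v(y)=0$. This gives convexity, and $v=0$ forces $\phi=0$. Boundedness clearly implies the condition on rays. Conversely, that condition says that $\phi(\lambda y)$ vanishes on every ray on which $q(y)$ does. So $\pm\phi(\lambda y)\le nq(y)$ for $n\gg0$, and this suffices because $\lambda$ has finite cokernel.
\end{proof}

\begin{lemma}\label{lem:modif}
Let $Z$ be strictly local and log regular, with closed point $z$. Let $Z'$ be a normal integral scheme, and $Z'\to Z$ a proper morphism which is an isomorphism over $Z^\circ$. Let $F$ be its reduced geometric closed fiber. Then:
\begin{enumerate}
\item $\Pic Z'\to\Pic F$ is injective;
\item $H^1(F,\ZZ)=0$, and every morphism from $F$ to a semiabelian variety is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) and (R2), $\Pic Z'$ is the group of Cartier divisors supported off $Z^\circ$, modulo the divisors of elements of $\Mb_z^{\gp}$. So it is finitely generated. It is also torsion free. Indeed, suppose $nD=\operatorname{div}(u)$ with $u\in\Mb_z^{\gp}$. Each primitive $v\in\sigma_z\cap N_z$ is induced by the valuation along a divisor of a log blowup of $Z$. This valuation has a center on $Z'$, so $n$ divides $u(v)$. Hence $u=nu'$ and $D=\operatorname{div}(u')$.

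Let $\ell$ be a prime invertible on $Z$. The group $\cO(Z')^\times=\cO(Z)^\times$ is $\ell$-divisible. The Kummer sequence and proper base change therefore give
\[
H^1(F,\mu_{\ell^n})=0,\qquad \Pic(Z')/\ell^n\hookrightarrow H^2(F,\mu_{\ell^n}).
\]
A line bundle trivial on $F$ is thus divisible by every $\ell^n$, which proves (1).

The fiber $F$ is connected since $Z$ is normal. A component of a nontrivial $\ZZ$-torsor on $F$ would be a connected $n\ZZ$-torsor with $n\ne0$. Its quotient by $\ell n\ZZ$ would be a connected $\ZZ/\ell$-torsor, which is impossible. Next, the $\ell$-adic $H^2$ of an abelian variety is generated by $H^1$. So under any map from $F$ an ample class pulls back to zero, and the map is constant. Finally, maps from $F$ to a torus are constant because $F$ is proper, connected and reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neron}]
Step 1 (Uniqueness): The equalizer of two sections is finite over $Z$ by (A1). If they agree on $Z^\circ$, the closure of $Z^\circ$ in the equalizer maps isomorphically to the normal scheme $Z$. By (R1) this gives a section of the equalizer as a log scheme, so the two sections agree.

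Step 2 (Extend to a modification): Let $a\in A(Z^\circ)$. By Step 1 it suffices to extend $a$ near each geometric point $z$. Let $\widehat Z$ be the spectrum of the completed strict local ring at $z$. We will find a section $b$ of $A$ near $z$ such that $a-b$ extends to an element of $H(\widehat Z)$. This is enough: the closure of the graph of $a-b$ in $H$ commutes with flat base change, so it is then a section near $z$.

Take the closure of $a$ in a model $P$ over $\widehat Z$ as in (A4). Chow's lemma and normalization give $Z'\to\widehat Z$ as in Lemma \ref{lem:modif}, with a map to $P$. Give $Z'$ the log structure pulled back from $P$. Then $a$ extends to $a'\in A(Z')$.

Step 3 (The tropicalization of $a'$ is linear): Since $H^1(F,Y_z)=0$, property (A3) shows that $a'|_F$ lifts to $H_{\log}^{(Y)}(F)$. The image of this lift in $E$ is constant. After translation by a point of $H_z$, it is therefore a homomorphism $L_{0,z}\to\Gamma(F,\M^{\gp})$. Let $\phi$ be its reduction to $\Mb^{\gp}$. The line bundles associated with the $\phi(x)$ are trivial on $F$.

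By proper base change in degree zero, $\phi$ extends to a bounded homomorphism on $Z'$ which lifts the image of $a'$ in $A^{\trop}$. Each $\phi(x)$ defines a Cartier divisor on $Z'$ supported off $\widehat Z^\circ$. By Lemma \ref{lem:modif}(1), it is the divisor of a unique $\psi(x)\in\Mb_z^{\gp}$. The map $Z'\to\widehat Z$ is an isomorphism over the generic points of the boundary divisors. These correspond to the rays of $\sigma_z$, so $\psi$ is bounded by Lemma \ref{lem:bounded}. Choose a section $b$ of $A$ near $z$ lifting $\psi$.

Step 4 (Contract the modification): Locally on $Z'$, choose a chart $Q\to\M_{Z'}$ such that $Q^{\gp}$ contains lifts $\delta_i$ of $(\phi-\psi)(x_i)$, for a basis $x_i$ of $L_{0,z}$. As rational functions the $\delta_i$ are units. Since $Z'$ is normal, the saturation of $Q+\sum\ZZ\delta_i$ maps to $\cO_{Z'}$. For the associated log structure, $a'-b$ has trivial image in $A^{\trop}$, so it is a section of $H$. These local sections agree over $\widehat Z^\circ$ and glue to a morphism of schemes $Z'\to H_{\widehat Z}$. It contracts $F$ by Lemma \ref{lem:modif}(2). Its image is thus finite and birational over $\widehat Z$, and is the required section.
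\end{proof}

\section{From Semiabelian Schemes to Log Semiabelian Varieties}\label{sec:Glog}

We say that $S$ is \emph{small} around a geometric point $s$ if the following hold, with $\sigma=\sigma_s$.
\begin{itemize}
\item $S$ is affine and has a chart by $\Mb_s$, giving a strict map $S\to\cA_\sigma$.
\item The stratum $S(\sigma')$ of each face $\sigma'$ is irreducible.
\item The constructible sheaves under discussion are constant on strata and are generated by their stalks at $s$.
\end{itemize}
Every point has small \'etale neighborhoods. For a morphism of cones $\tau\to\sigma$, put $S_\tau=S\times_{\cA_\sigma}\cA_\tau$.

\begin{lemma}\label{lem:artin}
The log stack $S_\tau$ is log \'etale over $S$. If the interior of a face $\tau'$ maps to the interior of $\sigma'$, then the stratum of $\tau'$ is a bundle over $S(\sigma')$ with fiber $[\TT_{\sigma'}/\TT_{\tau'}]$. Moreover, $H^0(S_\tau,\Gmt)=M_\tau$ and $H^1(S_\tau,\Gmt)=0$.
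\end{lemma}

\begin{proof}
Morphisms of Artin cones are log \'etale \cite{Ol}, and the stratum of $\tau'$ in $\cA_\tau$ is $B\TT_{\tau'}$. This gives the first two assertions. So $S_\tau$ is log regular with irreducible strata, and each stratum has the closed stratum in its closure. The boundary divisors $D_\rho$ are normal and are indexed by the set $\tau(1)$ of rays. Consider
\[
0\to\Mb^{\gp}\to\textstyle\bigoplus_\rho\ZZ_{D_\rho}\to\mathcal C\to0.
\]
The middle term has $H^0=\ZZ^{\tau(1)}$, and has $H^1=0$ by normality. The sheaf $\mathcal C$ is constant on strata, so a global section is determined by its value on the closed stratum. The stalk there is $\ZZ^{\tau(1)}/M_\tau$. Now take the long exact sequence.
\end{proof}

Call a sheaf $\mathcal F$ \emph{N\'eron} if $\mathcal F(Z)=\mathcal F(Z^\circ)$ for all log regular $Z$ over $S$. By descent the same then holds for log regular stacks. Call $\mathcal F$ \emph{log smooth} if it has finite diagonal and admits a log smooth surjection of sheaves $W\to\mathcal F$ from a log smooth $S$-scheme.

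A log abelian variety is log smooth. Indeed, by Lemma \ref{lem:bounded} the log \'etale maps $S_\tau\to A^{\trop}$, for $\tau\subseteq\Omega_{0,s}$, cover $A^{\trop}$ over a small neighborhood. Their pullbacks to $A$ are $H$-torsors over the $S_\tau$, and we may take for $W$ the union of smooth atlases of these.

\begin{lemma}\label{lem:extend}
Let $\mathcal F$ be log smooth and $\mathcal F'$ N\'eron. Any morphism between their restrictions to $U$-schemes with trivial log structure extends uniquely to $\mathcal F\to\mathcal F'$.
\end{lemma}

\begin{proof}
The morphism extends uniquely to $W$. It descends because $W\times_{\mathcal F}W$ is log regular.
\end{proof}

\subsection{The generically abelian case}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Theorem \ref{thm:neron} and Lemma \ref{lem:extend}, homomorphisms of log abelian varieties extend uniquely from $U$. So do homomorphisms of semiabelian schemes \cite[I.2.7]{FC}. The functor is therefore fully faithful. Let $H$ be semiabelian over $S$ and abelian over $U$. By full faithfulness, log abelian varieties with semiabelian part $H$ glue, so it suffices to find one near each geometric point $s$. In Steps 1--3 we assume that $H_U$ is principally polarized.

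Step 1 (Construct $A$ over the completion): Let $R$ be the completed strict local ring at $s$, which we may assume is not a field. By \cite[Theorem III.7.1]{FC}, a semiabelian $R$-scheme with abelian generic fiber is determined by its degeneration data. These are the Raynaud extension $\widetilde H$, which depends only on the formal completion, and the period lattice $\iota:Y\hookrightarrow\widetilde H(\Frac R)$. The image of $\iota$ in the abelian part of $\widetilde H$ is defined over $R$. The divisors of the periods are supported where $H$ is not abelian \cite[III.10]{FC}. Hence, by (R1), $\iota$ takes values in $\widetilde H_{\log}(R)$. The symmetry and positivity conditions on polarized degeneration data say that $\iota$ is a principally polarized log $1$-motive. (For regular $R$ this translation is made in \cite{Ino}.)

The sheaves $\widetilde H_{\log}^{(Y)}/Y$ over the Artinian quotients of $R$ form a compatible system of principally polarized log abelian varieties. By the algebraization theorem of \cite[\S6]{KKN6}, every such system comes from a principally polarized log abelian variety $A$ over $R$.

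Step 2 (Identify the semiabelian part): The semiabelian part $H_A$ of $A$ has Raynaud extension $\widetilde H$. Choose an injective local homomorphism from $R$ to a complete discrete valuation ring $V$, with its standard log structure. The formal completion of a proper model of $A_V$ is the quotient by $\iota(Y)$ of a toric bundle model of $\widetilde H_V$. So the generic fiber of $A_V$ has the uniformization $\widetilde H^{\mathrm{an}}/\iota(Y)$, and its period lattice is $\iota(Y)$; see \cite[\S13]{KKN4} and \cite[III.8]{FC}. Degeneration data commute with the base change $R\to V$, and $\widetilde H(\Frac R)$ injects into $\widetilde H(\Frac V)$. Thus $H_A$ and $H_R$ have the same period lattice, and $H_A\cong H_R$.

Step 3 (Spread out): Since $S$ is excellent, $\Spec R$ is a cofiltered limit of affine schemes smooth over $S$, by Popescu's theorem \cite[Tag 07GC]{St}. Principally polarized log abelian varieties descend to a finite stage of such a limit \cite[Proposition 2.6]{KKN7}, and so does the isomorphism $H_A\cong H_R$. That stage has a section over an \'etale neighborhood of $s$, along which we pull back $A$.

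Step 4 (Remove the principal polarization): The dual of $H_U$ extends to a semiabelian scheme $H^\vee$ \cite[IV.7.1]{MB}. By Zarhin's trick $(H\times H^\vee)^4$ is principally polarized over $U$, so it is the semiabelian part of some $A'$. An idempotent with image $H$ extends to an idempotent $e$ of $A'$. By \cite[Theorems 3.4 and 7.6]{KKN2}, $e$ decomposes the log $1$-motives of the geometric fibers and the pairing in (A2). Direct factors of these remain polarizable. Hence $eA'$ is a log abelian variety with semiabelian part $H$.
\end{proof}

\subsection{The general case}
From now on, unless stated otherwise, the toric rank of $G$ is constant on $U$. By \cite[I.2.9]{FC} there is an exact sequence $0\to T\to G\to H\to0$, with $T$ a torus and $H$ abelian over $U$. Let $A$ be the log abelian variety attached to $H$.

\begin{proposition}\label{prop:Glog}
There is a unique log smooth N\'eron sheaf of groups $G^{\log}$ extending $G_U$. It contains $G$, and is an extension of $A$ by $T_{\log}$. The quotient $G^{\trop}=G^{\log}/G$ is an extension of $A^{\trop}$ by $T_{\trop}$.
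\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:extend}. Let $W\to A$ be a log smooth cover as above. Its fiber powers $W_i$ over $A$ are log regular. Pull the $T$-torsor $G_U\to H_U$ back to $W_i^\circ$. By (R1) and (R2), its direct image on $W_i$ is a $T_{\log}$-torsor. These torsors are compatible with the maps between the $W_i$, so they descend to a $T_{\log}$-torsor $G^{\log}\to A$. It is N\'eron because $A$ and $T_{\log}$ are.

The map $\mathbb A^2\to\Gml$, $(x,y)\mapsto x/y$, is a log smooth surjection. The unit section of $\Gml$ pulls back to the diagonal of $\mathbb A^2$, so it is finite. Together with (A1), this shows that $G^{\log}$ is log smooth. Lemma \ref{lem:extend} now supplies the group law and a homomorphism $G\to G^{\log}$ compatible with $T\to T_{\log}$ and $H\to A$. The snake lemma gives the rest.
\end{proof}

\begin{proposition}\label{prop:trop}
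There is an extension $0\to L_0\to L\to L_T\to0$ of constructible sheaves, and an extension of the pairing to $L\times Y\to\Mb^{\gp}$, such that
\[
G^{\trop}=\SHom(L,\Gmt)^{(Y)}/Y,
\]
where boundedness is imposed only on $L_0$.
\end{proposition}

\begin{proof}
Put $\mathcal B=\SHom(L_0,\Gmt)^{(Y)}$ and $\mathcal E=\mathcal B\times_{A^{\trop}}G^{\trop}$. Then $\mathcal E$ is an extension of $\mathcal B$ by $T_{\trop}$, and $G^{\trop}=\mathcal E/Y$.

Suppose $S$ is small around $s$. By Lemma \ref{lem:bounded}, $\mathcal B$ is the union of the $S_{\tau_n}$ for an increasing sequence of full-dimensional cones $\tau_n\subseteq\Omega_{0,s}$ containing $\sigma\times0$. By Lemma \ref{lem:artin}, $\mathcal E$ has sections over $S_{\tau_n}$. They form a torsor under $\Hom(L_T,M_\sigma\oplus L_{0,s})$, which is independent of $n$. So $\mathcal E\to\mathcal B$ has a section $\xi$, and we may assume $\xi(0)=0$.

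Apply Lemma \ref{lem:artin} to $\tau_n\times_\sigma\tau_n$. It shows that $\xi(\phi+\phi')-\xi(\phi)-\xi(\phi')$ is given by an element of $\Hom(L_T,M_\sigma\oplus L_{0,s}\oplus L_{0,s})$. This element vanishes on $\phi=0$ and on $\phi'=0$, so it is zero. Thus $\xi$ splits the extension. Two splittings differ by an element of $\Hom(L_T,L_{0,s})$. The local sums $L_0\oplus L_T$ therefore glue to a sheaf $L$ with $\mathcal E=\SHom(L,\Gmt)^{(Y)}$. The inclusion $Y\to\mathcal E$ is the extended pairing.
\end{proof}

Let $\Omega_s\subseteq\sigma_s\times\Hom(L_s,\RR)$ be the preimage of $\Omega_{0,s}$, with lattice $N_s\times L_s^\vee$. An element $y\in Y_s$ acts by
\[
t_y(v,\phi)=(v,\phi+\langle\,\cdot\,,y\rangle(v)).
\]
The action is free over the interior of $\sigma_s$. A germ of a section of $G^{\trop}$, at a geometric point $z$ over $s$, is a $Y_s$-orbit of integral linear maps $\sigma_z\to\Omega_s$ over $\sigma_s$. A specialization $s'\rightsquigarrow s$ identifies $\Omega_{s'}$ with the part of $\Omega_s$ over the face $\sigma_{s'}$.

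\begin{example}\label{ex:nonsplit}
Let $S=\Spec\mathbb C[[t]]$, with function field $K$. Let $H'$ be the semiabelian model of the Tate curve $\Gm/t^{\ZZ}$, and put $G=(H'\times\Gm)/\mu_2$, with $\mu_2$ embedded diagonally. In the coordinates $(a^2,ab)$ we have $G(K)=(K^\times)^2/\langle(t^2,t)\rangle$, and $T$ is the second factor. By the N\'eron property, the sections over $S$ of $0\to T_{\trop}\to G^{\trop}\to A^{\trop}\to0$ are
\[
0\to\ZZ\to\ZZ^2/\ZZ(2,1)\to\ZZ/2\to0.
\]
This sequence does not split. So $G$ does not extend to an extension of $A$ by $\Gm$, in contrast with \cite[Example 2.6]{FM}.
\end{example}

\section{The tropical correspondence}\label{sec:corresp}

\begin{definition}\label{def:fan}
A \emph{stacky fan} $\Delta$ in $G^{\trop}$ assigns to each geometric point $s$ a set $\Delta_s$ of cones $\tau\subseteq\Omega_s$. Each is equipped with a finite index sublattice $N_\tau$ of the lattice points in its span. We require:
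\begin{enumerate}
\item $\Delta_s$ is closed under taking faces, with their induced lattices, and every rational point of $\Omega_s$ is interior to exactly one member;
\item $\Delta_s$ is stable under $Y_s$, with finitely many orbits;
\item for every specialization $s'\rightsquigarrow s$, the set $\Delta_{s'}$ is the part of $\Delta_s$ over $\sigma_{s'}$.
\end{enumerate}
It is \emph{pointed} if $(\sigma_s\times0,N_s)\in\Delta_s$ for all $s$. Its \emph{coloring} is $\Lambda(\Delta)_s=\bigcup_{\tau\in\Delta_s}\tau\cap N_\tau$.
\end{definition}

By (1), two members meet in a common face. If $S$ is small around $s$, stacky fans are the same as sets $\Delta_s$ satisfying (1) and (2). Let $G^{\trop}_\Delta\subseteq G^{\trop}$ consist of the sections whose germs map $(\sigma_z,N_z)$ into some $(\tau,N_\tau)$ of $\Delta$. Let $X_\Delta$ be its preimage in $G^{\log}$.

An \emph{arc} is a discrete valuation ring $V$ over $S$ together with a point $a\in G_U(\Frac V)$. Give $V$ its standard log structure, and let $s$ be the image of its geometric closed point. Then $a$ extends to $G^{\log}(V)$. This defines a lattice point $\trop(a)$ of $\Omega_s$ over the interior of $\sigma_s$, up to the action of $Y_s$. An extension of $V$ multiplies $\trop(a)$ by the ramification index.

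For a lattice point $p\in\Omega_s$ and small $S$, write $S_p\to G^{\trop}$ for the map attached to $(\RR_{\ge0},\ZZ)\to\Omega_s$, $1\mapsto p$.

\begin{lemma}\label{lem:arcs}
Every lattice point $p\in\Omega_s$ over the interior of $\sigma_s$ is the tropicalization of an arc which dominates $G$.
\end{lemma}

\begin{proof}
Take a smooth atlas of the $G$-torsor $G^{\log}\times_{G^{\trop}}S_p$ over $S_p$. It is log regular, with cones of dimension at most one. So it is regular, and its boundary is a regular divisor. By Lemma \ref{lem:artin} there is a boundary point $w$ over $s$. Let $V$ be the valuation ring of the order of vanishing at $w$. An equation of the boundary has order one, so this arc has tropicalization $p$.
\end{proof}

\begin{proposition}\label{prop:realize}
The sheaf $X_\Delta$ is represented by a log model, which is a log compactification exactly when $\Delta$ is pointed. An arc $a$ extends to $\Spec V\to X_\Delta$ exactly when $\trop(a)\in\Lambda(\Delta)$. The stabilizer of a point over $s$ with cone $\tau$ is the kernel of $\TT_\tau\to(N_s\times L_s^\vee)\otimes\Gm$.
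\end{proposition}

\begin{proof}
Step 1 (Representability): We may assume that $S$ is small. Finitely many $S_\tau$ with $\tau\in\Delta_s$ cover $G^{\trop}_\Delta$. The fiber product $S_\tau\times_{G^{\trop}}S_{\tau'}$ is the union of the open substacks $S_{\tau\cap t_y\tau'}\subseteq S_\tau$, glued along the open sets where two elements $y$ have the same germ. Its projections are thus representable, strict and \'etale. So $G^{\trop}_\Delta$ is a log stack, log \'etale and of finite type over $S$, and $X_\Delta$ is a $G$-torsor over it. In particular $X_\Delta$ is log smooth, and $X_\Delta^\circ=G_U$.

If $\Delta$ is pointed, then $G\to X_\Delta$ is a strict \'etale monomorphism, hence an open immersion. Conversely, an open immersion extending the identity of $G_U$ is strict by (R1). It is compatible with the maps to $G^{\log}$, so $\sigma_s\times0$ is a cone of $\Delta_s$ with lattice $N_s$.

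Step 2 (Properness): The diagonal of $X_\Delta$ is a base change of the diagonal of $G^{\log}$. Since an fs fiber product is finite over the ordinary one, the underlying stack has finite diagonal. The assertion on arcs follows from (R1) and the definition of $X_\Delta$. Every lattice point has a multiple in $\Lambda(\Delta)$, so every arc extends after a ramified extension. For a separated stack of finite type, it suffices to check the valuative criterion on discrete valuation rings whose generic point lies in a given dense open substack \cite[Tag 0CQM]{St}. Hence $X_\Delta$ is proper.

Step 3 (Stabilizers): Let $z$ be a geometric point with its induced log structure, and $\xi\in G^{\log}(z)$ the corresponding section. The stabilizer consists of the automorphisms $u$ of $\M_z$ over $\M_s$ which fix $\xi$. We use points with values in any algebra over the field of $z$. Such a $u$ acts on $\tau$ by some $t_y$ of finite order, hence trivially. So $u\in\ker(\TT_\tau\to\TT_{\sigma_s})$.

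By (A3), any $u$ in this kernel translates the image of $\xi$ in $A$ by the image of $u$ in $T_0=\Hom(L_{0,s},\Gm)$. Suppose this translation is trivial. Let $z\to z_0$ be the map of log points corresponding to the image of $\tau$ in $\Omega_{0,s}$, with its full lattice. Then $u$ is an automorphism over $z_0$. The image of $\xi$ in $A$ comes from $z_0$, because its tropicalization does; lift it to $\xi_0\in G^{\log}(z_0)$. Now $u$ fixes $\xi_0$. It translates $\xi-\xi_0\in T_{\log}(z)$ by the image of $u$ in $T\subseteq\Hom(L_s,\Gm)$. So $u$ fixes $\xi$ exactly when its image in $\Hom(L_s,\Gm)$ is trivial.
\end{proof}

\begin{theorem}\label{thm:corresp}
Every log model is isomorphic to $X_\Delta$ for a unique stacky fan $\Delta$. There is a morphism $X_\Delta\to X_{\Delta'}$, necessarily unique, exactly when each $(\tau,N_\tau)$ of $\Delta$ is contained in some $(\tau',N_{\tau'})$ of $\Delta'$. It is representable exactly when, in addition, each $N_\tau$ is saturated in $N_{\tau'}$.
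\end{theorem}

\begin{proof}
Let $X$ be a log model. By the N\'eron property, the identity of $G_U$ extends uniquely to $f:X\to G^{\log}$. The same property, applied to $G\times_SX$, shows that $f$ is equivariant.

Step 1 ($f$ is a log smooth monomorphism): Let $Z_0\subseteq Z$ be a strict square-zero thickening. Suppose we are given $Z_0\to X$ and a compatible $\xi\in G^{\log}(Z)$. Locally the former lifts to $x:Z\to X$ over $S$. Since $G^{\trop}(Z)=G^{\trop}(Z_0)$, the difference $\xi-f(x)$ is a section of $G$ which vanishes on $Z_0$. Translating $x$ by it gives a lift of $\xi$. So $f$ is log smooth.

We conclude as \cite{FM} do for Jacobians. The log stack $R=X\times_{G^{\log}}X$ is finite over $X\times_SX$ and log smooth over $X$. It is thus normal, with $R^\circ=G_U$. The diagonal $X\to R$ is finite and birational, hence an isomorphism of stacks. By (R1) it is an isomorphism of log stacks.

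Step 2 (Types): Let $x$ be a geometric point of $X$ over $s$, and put $\tau=\sigma_x$. The map $f$ gives $\phi:\tau\to\Omega_s$, up to $Y_s$. We call each such $(\tau,\phi)$ a \emph{type over $s$}. Take $S$ small around $s$. On a smooth neighborhood $W$ of $x$, the map to $G^{\trop}$ factors through a strict map $W\to S_\tau$. This map is smooth, because $W$ is log smooth and $S_\tau$ is log \'etale over $S$. So its image is open, and it contains a point of the closed stratum over $s$.

Let $(\tau_1,\phi_1)$ and $(\tau_2,\phi_2)$ be types over $s$. Suppose that interior lattice points $n_i\in\tau_i$ have the same image $p$. We claim that
\begin{equation}\label{eq:unique}
(\tau_1,\phi_1,n_1)\cong(\tau_2,\phi_2,n_2).
\end{equation}
The points $n_i$ give maps $S_p\to S_{\tau_i}$. On the closed strata over $s$ these are the surjections $[\TT_\sigma/\Gm]\to[\TT_\sigma/\TT_{\tau_i}]$. Their source is irreducible, so it has a geometric point $z$ whose images lift to both $W_1$ and $W_2$. Give $z$ the log structure of $S_p$. We obtain two log morphisms $z\to X$ with the same image in $G^{\trop}(z)$. After translating one of them by an element of $G(z)$, they have the same image in $G^{\log}(z)$. By Step 1 they are isomorphic. This identifies $(\tau_1,n_1)$ with $(\tau_2,n_2)$, and $\phi_1$ with some $t_y\phi_2$. Since $t_yp=p$, we have $y=0$, which proves \eqref{eq:unique}.

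Step 3 (The types form a stacky fan): Suppose a type $\phi$ were not injective on $N_\tau$. Then arbitrarily many interior lattice points would have the same image. By \eqref{eq:unique} they would lie in one orbit of the finite group $\operatorname{Aut}(\tau)$, which is absurd. So types are cones in $\Omega_s$ with finite index sublattices. By \eqref{eq:unique} again, distinct types over $s$ have disjoint interiors. An arc from Lemma \ref{lem:arcs} extends to $X$ after a ramified extension. Therefore the interiors of the types over $s$ partition the rational points over the interior of $\sigma_s$.

Let $\tau'$ be a face of a type $\tau$, lying over the interior of $\sigma'$. The open image of $W\to S_\tau$ contains the generic point of the stratum of $\tau'$. So $\tau'$ is a type over the generic point of $S(\sigma')$. In particular, the types over any point of a stratum are types over its generic point. Both collections are partitions, so they coincide.

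Let $\Delta_s$ be the union of these collections over the faces $\sigma'$ of $\sigma_s$. We have shown that conditions (1) and (3) of Definition \ref{def:fan} hold. Condition (2) holds because finitely many $W$ cover $X$.

Step 4 (Conclusion): By construction $f$ factors through a strict map $X\to X_\Delta$. This is a smooth monomorphism, hence an open immersion. It is proper with dense image, so it is an isomorphism. The fan is unique, since it consists of the types of $X_\Delta$.

A morphism of log models commutes with the maps to $G^{\log}$, so it is an inclusion of subsheaves. This gives the criterion for existence. By Proposition \ref{prop:realize}, the kernel of the induced map on stabilizers is $\ker(\TT_\tau\to\TT_{\tau'})$. This is trivial exactly when $N_\tau$ is saturated in $N_{\tau'}$.
\end{proof}

The intersection $X_{\Delta_1}\times_{G^{\log}}X_{\Delta_2}$ is log smooth and finite over $X_{\Delta_1}\times_SX_{\Delta_2}$, so it is a log model. Its fan is the \emph{common refinement}, with cones $\tau_1\cap\tau_2$ and lattices induced by $N_{\tau_1}\cap N_{\tau_2}$. In particular, the common refinement has finitely many orbits of cones. It is pointed if $\Delta_1$ and $\Delta_2$ are.

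\section{Existence of stacky fans}\label{sec:fans}

The local part of the next proof is a form of Mumford's convex hull construction; compare \cite[III.3 and VI.1]{FC}.

\begin{proposition}\label{prop:fan}
There is a pointed stacky fan in $G^{\trop}$ all of whose lattices are saturated.
\end{proposition}

\begin{proof}
Step 1 (Construct a fan at one point): Fix $s$ and omit it from the notation. Choose $\lambda$ as in Section \ref{sec:neron}. Choose a rational polytope $K\subseteq L_{T,\RR}$ which is a neighborhood of $0$. Let $\Pi\subseteq M_{\sigma,\RR}\times L_\RR$ be the set of $(m,x)$ such that the image $\bar x$ of $x$ lies in $K$ and
\[
m(v)+\langle x,y\rangle(v)+q_v(y)\ge0\qquad\text{for all }y\in Y,\ v\in\sigma.
\]
It suffices to let $v$ run over the primitive generators of the rays. For each of them, the inequality depends only on $y$ modulo the radical of $q_v$, and $q_v$ is definite on that quotient. So as $x$ ranges over a compact set, only finitely many of the inequalities matter. Thus $\Pi$ is locally a rational polyhedron with nonempty interior. Its inner normal vectors are among the $t_y(v,0)$ and the normals of $K$, and all of these lie in $\Omega$.

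The group $Y$ acts on $\Pi$ by
\[
(m,x)\mapsto(m+\langle x,y\rangle+q(y),\ x+2\lambda y).
\]
The linear part of this map is the transpose of $t_y$, and the set $\{x:\bar x\in K\}$ is compact modulo $2\lambda Y$. Hence the normal fan of $\Pi$ is $Y$-stable, with finitely many orbits. The normal cone at $(0,0)$ is $\sigma\times0$.

It remains to show that for each rational $(v,\phi)\in\Omega$, the function $m(v)+\phi(x)$ attains its minimum on $\Pi$. Suppose $v$ is interior to $\sigma$. The inequalities force $m\in\sigma^\vee$, and force $m(v)$ to grow quadratically with $x$. So the sublevel sets are compact. If $v$ is interior to a proper face $\sigma'$, the function factors through the corresponding set $\Pi'$ for that face. The projection $\Pi\to\Pi'$ is surjective: lift $(m',x')$ arbitrarily, and add to $m$ a large element of $\sigma^\vee$ vanishing exactly on $\sigma'$. This reduces us to the first case.

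Step 2 (Make the fans compatible): There are finitely many strata $\alpha$ of $S$, and they are regular. So the monodromy of $(\sigma,L,Y)$ along each of them is finite. Specialization and monodromy give a finite set of embeddings $\Omega_\beta\to\Omega_\alpha$, closed under composition. We need fans compatible with all of these.

Choose a fan $\Delta_\alpha$ for each $\alpha$ by Step 1. Replace each $\Delta_\beta$ by the common refinement of all the fans pulled back along embeddings of $\Omega_\beta$. The fans are now pointed and monodromy invariant, and $\Delta_\beta$ refines every restriction of $\Delta_\alpha$ to $\Omega_\beta$.

Now induct on $\dim\sigma_\alpha$. Over the boundary of $\sigma_\alpha$, replace $\Delta_\alpha$ by the finer fans already constructed. Treat the remaining cones in order of increasing dimension. If the boundary of a cone has been subdivided, replace the cone by the join of this subdivision with the sum of its primitive ray generators. This procedure commutes with $Y$ and with monodromy. It never subdivides $\sigma_\alpha\times0$, because the fans on the boundary are pointed.
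\end{proof}

\section{Birational classification of log models}\label{sec:bir}

\begin{theorem}\label{thm:bir}
For stacky fans $\Delta_1$ and $\Delta_2$, the following are equivalent.
\begin{enumerate}
\item $X_{\Delta_1}$ and $X_{\Delta_2}$ are birationally equivalent.
\item Some algebraic stack $Z$ has proper representable morphisms to both, which are isomorphisms over a dense open subset of $G_U$ and induce the identity on it.
\item $\Lambda(\Delta_1)=\Lambda(\Delta_2)$.
\end{enumerate}
If both fans are pointed, the third model in (1) can be taken to be a log compactification.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $p\in\Lambda(\Delta_1)_s$. After replacing $s$ by a generization, $p$ lies over the interior of $\sigma_s$. Choose an arc $(V,a)$ dominating $G$ with $\trop(a)=p$. It extends to $X_{\Delta_1}$ by Proposition \ref{prop:realize}. The pullback of $Z$ to $V$ is a proper algebraic space with a generic section, so it has a section. Thus the arc extends to $X_{\Delta_2}$, and $p\in\Lambda(\Delta_2)_s$. By symmetry we get (3).

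Assume (3), and let $\tau=\tau_1\cap\tau_2$ be a cone of the common refinement. Both $\tau\cap N_{\tau_1}$ and $\tau\cap N_{\tau_2}$ equal $\tau\cap\Lambda$. A lattice is generated by its points in any full-dimensional cone, so $N_{\tau_1}$ and $N_{\tau_2}$ agree on the span of $\tau$. By Theorem \ref{thm:corresp}, the common refinement maps representably to both models. It is pointed if both fans are.
\end{proof}

For a coloring $\Lambda$, let $G^{\log}_\Lambda\subseteq G^{\log}$ consist of the sections whose tropical germs map $\sigma_z\cap N_z$ into $\Lambda$. This sheaf determines $\Lambda$, by Lemma \ref{lem:arcs}. The next proposition shows that it is the minimal generalized compactification, as constructed in \cite[\S2.1]{FM}.

\begin{proposition}\label{prop:minimal}
Let $X$ be a log model with coloring $\Lambda$. A map $Z\to G^{\log}$ factors through $G^{\log}_\Lambda$ if and only if $X\times_{G^{\log}}Z\to Z$ is a log modification. In particular, $X\subseteq G^{\log}_\Lambda$, and this inclusion is a log modification.
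\end{proposition}

\begin{proof}
Near a geometric point $z$, the map $Z\to G^{\trop}$ is given by some $\phi:\sigma_z\to\Omega_s$. The fiber product is then pulled back from the decomposition of $\sigma_z$ into the preimages of the cones and lattices of the fan of $X$. This decomposition is finite: $X\to G^{\log}$ is of finite type, because $G^{\log}$ has finite diagonal. It defines a log modification exactly when its lattices are saturated. This happens exactly when $\phi(\sigma_z\cap N_z)\subseteq\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the toric rank is constant on $U$. Part (1) is Proposition \ref{prop:realize} and Theorem \ref{thm:corresp}. Parts (2) and (3) are Theorem \ref{thm:bir} and Proposition \ref{prop:minimal}. By the formula for stabilizers, $X_\Delta$ is an algebraic space exactly when all lattices are saturated, that is, when $\Lambda(\Delta)$ contains every lattice point. Together with Proposition \ref{prop:fan}, this gives (4).

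Now suppose that the toric rank jumps at a point of $U$, and that $X$ is a log model. Choose a complete discrete valuation ring $V$ dominating the local ring of this point, with its standard log structure. Then $X_V$ is a log model of $G_V$, to which the first part applies, and $L_0\ne0$ at the closed point. Since $S$ has trivial log structure along the image of $V$, each cone of $X_V$ over the closed point is a product $\tau_0\times\RR_{\ge0}$ with $\tau_0$ lying over $0\in\sigma$. Its image in $\Omega_0$ is therefore a ray. But finitely many $Y$-orbits of rays cannot cover the rational points of $\Omega_0$. This is a contradiction.
\end{proof}

\section{Birational classification of arbitrary equivariant models}\label{sec:general}

Let $S$ now be a variety over a field of characteristic zero, and let $G$ be any semiabelian scheme over $S$.

\begin{definition}
A \emph{normal equivariant orbifold model} of $G$ is a normal integral Deligne--Mumford stack $X$, proper over $S$ and with an action of $G$, which contains $G_W$ equivariantly as an open substack for some dense open $W\subseteq S$. Two are birationally equivalent if a third maps to both by proper representable morphisms which are generically the identity.

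A \emph{log resolution} of $S$ is a smooth variety $S'$, projective and birational over $S$, with a simple normal crossings boundary off which the toric rank of $G$ is constant.
\end{definition}

Log resolutions form a directed system under log morphisms over $S$. A log model $X$ of $G_{S'}$ is a normal equivariant orbifold model of $G$. For $S''\to S'$, the log model $X\times_{S'}S''$ is proper and representable over $X$, and its coloring is the preimage of that of $X$. This defines the limit in Theorem \ref{thm:general}, and a map from it to the set of birational classes. Step 1 below adapts the monomial saturation of ideals used in \cite{ATW}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The map is injective by the implication (2)$\Rightarrow$(3) of Theorem \ref{thm:bir}, applied over a common log resolution. For surjectivity, let $X$ be given. Choose a log resolution whose trivial locus $U$ maps isomorphically to an open subset of $W$. By Theorem \ref{thm:main}(4), it carries a log model $P=X_\Delta$ which is an algebraic space. Replace $X$ by the normalized closure of $G_U$ in $X\times_SP$, and rename the log resolution $S$. The action lifts because $G$ is smooth, and the birational class is unchanged.

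The coarse space $C$ of $X$ is now proper and birational over $P$. By \cite{RG}, it is dominated by the blowup of a nonzero ideal $I\subseteq\cO_P$.

Step 1 (Make the saturation of $I$ monomial): Let $J$ be the smallest ideal containing $I$ and stable under the vector fields $\Lie G$. The characteristic is zero and $G$ has connected fibers, so $J$ is $G$-invariant. It therefore comes from an ideal on $[P/G]=G^{\trop}_\Delta$.

This stack is covered by finitely many $S_\tau$, over small neighborhoods. The lattices of $\Delta$ are saturated, so $S_\tau=[W_\tau/\Hom(L_s,\Gm)]$ with $W_\tau$ affine and $W_\tau^\circ=U\times\Hom(L_s,\Gm)$. On $W_\tau$ the ideal is generated by finitely many homogeneous functions $g\chi^x$, with $0\ne g\in\cO(U)$. Choose a log resolution $S'\to S$ such that all these $g$ are invertible over its trivial locus $U'$. By (R1), the pullback of $J$ to $P\times_SS'$ is generated by sections of the log structure. Its log blowup $P'$ is a log model of $G_{S'}$, and is an algebraic space.

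Step 2 ($P'$ maps to $C$): The ideal $J\cO_{P'}$ is invertible. It is the smallest $\Lie G$-stable ideal containing $I\cO_{P'}$. Write $I\cO_{P'}=J\cO_{P'}\cdot I'$. Then the only stable ideal containing $I'$ is the unit ideal, so $V(I')$ contains no orbit in any geometric fiber. The rational map $P'\dashrightarrow C$ is defined off $V(I')$. It is equivariant, so its domain of definition is $G$-invariant. Hence it is a morphism.

Step 3 (Restore the stack structure): Let $X'$ be the normalized closure of $G_{U'}$ in $X\times_CP'$. It carries an action of $G$, and is proper and representable over $X$. It is proper, quasi-finite and birational over the normal space $P'$, which is therefore its coarse space. \'Etale locally on $P'$ we can thus write $X'=[Q/\Gamma]$, with $\Gamma$ a finite group and $Q$ normal and finite over $P'$. The map $Q\to P'$ is \'etale over the trivial locus $G_{U'}$.

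By log purity \cite[Theorem B]{Mo}, a normal finite cover of a log regular scheme which is \'etale over the trivial locus, and tame along the boundary, is Kummer \'etale for the divisorial log structure. So $X'$ is log \'etale over $P'$. It is a log model of $G_{S'}$ in the birational class of $X$.
\end{proof}

\end{document}
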